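\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sums}{\mathop{{\sum}^{*}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\thalf}{\tfrac12}
\let\ve=\varepsilon
\let\vp=\varphi
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Non-vanishing in almost all Galois orbits]{Non-vanishing of Dirichlet $L$-functions at the central point in almost all Galois orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every large modulus, almost every primitive Dirichlet character has a Galois conjugate whose $L$-function is non-zero at the central point. We also prove that, for primes $p\ge5$, more than one ninth of the Hurwitz values $\zeta(\frac12,\frac ap)$ are irrational, and that they span a rational vector space of dimension $\gg\sqrt p$.
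\end{abstract}
\maketitle

\section{Introduction}
A conjecture going back to Chowla asserts that no Dirichlet $L$-function vanishes at $s=\frac12$. For $q\not\equiv2\pmod4$, let $\mathcal X$ be the set of the $\vp^*(q)$ primitive characters modulo $q$, and put
\[
\kappa(q)=\frac{\#\{\chi\in\mathcal X: L(\frac12,\chi)\ne0\}}{\vp^*(q)}.
\]
The statistical form of the conjecture is that $\kappa(q)\to1$. In this paper we prove this density-one statement, for all moduli, up to Galois conjugation.

\subsection{The mollifier method}
Balasubramanian and Murty \cite{BM} obtained the first positive proportion, and Iwaniec and Sarnak \cite{IS} proved $\kappa(q)\ge\frac13-o(1)$. Michel and VanderKam \cite{MV} reached the same bound with a two-piece mollifier, and Bui \cite{Bui} obtained $0.3411$. By lengthening the mollifier of \cite{MV}, Khan and Ngo \cite{KN} and then Khan, Mili\'cevi\'c and Ngo \cite{KMN2} obtained $\frac38$ and $\frac5{13}$ for prime moduli. For general moduli, Qin and Wu \cite{QW} proved $\frac7{19}$, which Durkan and Pearce-Crump \cite{DP} have raised to $\frac38$. A mollifier of total length $q^\theta$ gives the proportion $\theta/(1+\theta)$, so density one would require mollifiers of arbitrary length.

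\subsection{Galois conjugates}
For twists of a holomorphic newform there is another route. By Shimura's theorem \cite{Shi}, the central values attached to Galois conjugate characters vanish together, so it is enough to find one non-zero value in each orbit. Rohrlich \cite{Roh} did this for moduli composed of a fixed set of primes, and Chinta \cite{Chi} for large orbits to a prime modulus. For Dirichlet $L$-functions, Khan, Mili\'cevi\'c and Ngo \cite{KMN1} proved that a proportion $\frac13-o(1)$ of each orbit is non-vanishing when $q$ is a high power of a fixed odd prime.

These arguments evaluate moments over a single orbit, whose size is a large power of $q$. For general $q$ there may be no such orbit. Indeed, an orbit has at most $\lambda$ elements, where $\lambda=\lambda(q)$ is the exponent of $(\Z/q\Z)^\times$, and $\lambda$ can be as small as $(\log q)^{O(\log\log\log q)}$ (see \cite{EPS}).

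\subsection{Our main results}
The group $\Gamma=(\Z/\lambda\Z)^\times=\mathrm{Gal}(\Q(\mu_\lambda)/\Q)$ acts on $\mathcal X$ by $\chi\mapsto\chi^a$. For $k\ge1$ let $\Gamma^k$ be the subgroup of $k$-th powers, and set
\[
\kappa_k(\chi)=\frac{\#\{a\in\Gamma^k:L(\frac12,\chi^a)\ne0\}}{\#\Gamma^k}.
\]
Thus $\kappa_1(\chi)$ is the non-vanishing proportion in the Galois orbit of $\chi$, and $\kappa(q)$ is the arithmetic mean of $\kappa_1(\chi)$. We bound the harmonic mean.

\begin{theorem}\label{main}
Fix $k\ge1$, and let $q\to\infty$ with $q\not\equiv2\pmod 4$. There is a set $\mathcal E\subset\mathcal X$ of size $o(\vp^*(q))$ such that $\kappa_k(\chi)>0$ for all $\chi\in\mathcal X\setminus\mathcal E$, and
\[
\frac1{\vp^*(q)}\sum_{\chi\in\mathcal X\setminus\mathcal E}\frac1{\kappa_k(\chi)}\le3+o(1).
\]
In particular, all but $o(\vp^*(q))$ primitive characters modulo $q$ have a Galois conjugate $\chi'$ with $L(\frac12,\chi')\ne0$.
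\end{theorem}

For general moduli, the results above give the last assertion for a proportion $\frac38-o(1)$ of the characters. By Theorem \ref{main}, every Galois-stable set of counterexamples to Chowla's conjecture has density zero. This reduces the density-one conjecture to an algebraic question.

\begin{corollary}\label{cor}
Let $F_q$ be the field generated by the numbers $\zeta(\frac12,\frac aq)$ with $1\le a\le q$ and $(a,q)=1$. Then $\kappa(q)\to1$ along any sequence of moduli $q\not\equiv2\pmod4$ tending to infinity for which $[F_q\cap\Q(\mu_\lambda):\Q]$ is bounded.
\end{corollary}

We cannot verify this hypothesis for any infinite sequence. So we do not prove that $\kappa(q)\to1$, nor do we improve the numerical lower bound for $\kappa(q)$ itself.

To prove Theorem \ref{main} we show that the mollified values at a bounded number of conjugates are nearly uncorrelated. The conjugates are chosen by means of one large auxiliary prime $\ell$. If $\ell\nmid\lambda$, we use the characters $\chi^{\ell^j}$. Their correlations resemble the toroidal moments studied for prime moduli by Fouvry, Kowalski and Michel \cite{FKM}. If $\ell\mid\lambda$, we use the conjugates that differ from $\chi$ by a character of order dividing $\ell$. In both cases the congruences that arise have bounded degree, whatever the factorization of $q$.

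Shimura's theorem holds because modular symbols lie in a rational vector space of bounded dimension. Our second theorem shows that their analogues for Dirichlet $L$-functions behave quite differently.

\begin{theorem}\label{irr}
Let $p\ge5$ be prime.
\begin{enumerate}
\item[(i)] More than $p/9$ of the numbers $\zeta(\frac12,\frac ap)$, $1\le a\le p$, are irrational.
\item[(ii)] These numbers span a $\Q$-vector space of dimension at least $\sqrt{(p-2)\kappa(p)}$. By \cite{KMN2}, this is at least $(\sqrt{5/13}-o(1))\sqrt p$.
\end{enumerate}
\end{theorem}

At integers $s\ge2$, the linear independence of Hurwitz values is the subject of the Chowla--Milnor conjecture; see \cite{GMR,LL}. We know of no earlier result of this kind at the central point.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, and $\tau(\chi)$ for the Gauss sum. A star restricts a sum to integers coprime to the modulus, and a bar on an integer denotes its inverse. The average over $\mathcal X$ is $\E$, and $\langle f,g\rangle=\E f\bar g$, $\|f\|^2=\langle f,f\rangle$. For $a\in\Gamma$ put $f_a(\chi)=f(\chi^a)$, and let $\Pi f$ be the average of $f_a$ over $a\in\Gamma^k$. Then $\Pi$ is an orthogonal projection, and $\Pi f_a=\Pi f$ for $a\in\Gamma^k$.

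As usual $\ve>0$ is arbitrarily small. Terms $o(1)$, and constants in bounds containing a power of $q$, may depend on all fixed parameters. The other implied constants depend only on the smooth weights chosen below, unless indicated. In particular they do not depend on $\ell$.

\section{The proof of Theorem \ref{main}}
We start from the mollifier of Iwaniec and Sarnak,
\[
M_\vartheta(\chi)=\sum_{m\le q^\vartheta}\frac{\mu(m)\chi(m)}{\sqrt m}\Big(1-\frac{\log m}{\vartheta\log q}\Big).
\]
Fix $0<\theta_0<\theta<\frac14$ and a smooth probability density $\rho_0$ supported in $[\theta_0,\theta]$. Define
\[
M(\chi)=\int M_\vartheta(\chi)\rho_0(\vartheta)\,d\vartheta,\qquad Z(\chi)=L(\thalf,\chi)M(\chi).
\]

\begin{proposition}\label{second}
We have $\|\mathrm{Re}\,Z\|^2\le1+\frac1{2\theta_0}+o(1)$.
\end{proposition}
\begin{proof}
By the functional equation, $2\,\mathrm{Re}(L(\frac12,\chi)M_\vartheta(\chi))$ is the product of $L(\frac12,\chi)$ and the two-piece mollifier of Michel and VanderKam. Their second moment formula \cite{MV} (see \cite[Section 4]{DP} for odd characters) reads
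\[
\E\big(\mathrm{Re}\,L(\thalf,\chi)M_\vartheta(\chi)\big)^2=1+\frac1{2\vartheta}+o(1),
\]
uniformly for $\vartheta$ in compact subsets of $(0,\frac14)$. Now apply Minkowski's inequality.
\end{proof}

This proposition is needed only for the value of the constant $3$, since the bound $\|Z\|\ll1$ also follows from Section \ref{secvar}. There we prove the main estimate.

\begin{proposition}\label{variance}
We have $\|\Pi Z-1\|=o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Y=\mathrm{Re}\,Z$, fix $0<\delta<1$, and let $\mathcal E$ be the set where $|\Pi Y-1|>\delta$. It has size $o(\vp^*(q))$ by Proposition \ref{variance}. For $\chi\notin\mathcal E$, the Cauchy--Schwarz inequality on $\Gamma^k$ gives
\[
(1-\delta)^2\le(\Pi Y)(\chi)^2\le\kappa_k(\chi)\,\Pi(Y^2)(\chi).
\]
Hence $\kappa_k(\chi)>0$. As $\E\,\Pi(Y^2)=\|Y\|^2$, Proposition \ref{second} yields
\[
\frac1{\vp^*(q)}\sum_{\chi\notin\mathcal E}\frac1{\kappa_k(\chi)}\le(1-\delta)^{-2}\Big(1+\frac1{2\theta_0}\Big)+o(1).
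\]
We conclude by letting $\delta\to0$ and $\theta_0\to\frac14$ sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The group $\mathrm{Gal}(F_q(\mu_\lambda)/F_q)$ is a subgroup of $\Gamma$ of index $[F_q\cap\Q(\mu_\lambda):\Q]$, so it contains $\Gamma^k$ for some fixed $k$. Its element $a$ sends
\begin{equation}\label{hur}
\sqrt q\,L(\thalf,\chi)=\sum_{b=1}^q\chi(b)\zeta\Big(\frac12,\frac bq\Big)
\end{equation}
to $\sqrt q\,L(\frac12,\chi^a)$. Therefore $\kappa_k(\chi)>0$ implies $L(\frac12,\chi)\ne0$.
\end{proof}

\section{The mollified variance}\label{secvar}
If $\chi\in\mathcal X$ and $\chi(-1)=(-1)^\nu$ with $\nu\in\{0,1\}$, then for every $X>0$ the approximate functional equation \cite[Section 5.2]{IK} gives
\[
L(\thalf,\chi)=\sum_n\frac{\chi(n)}{\sqrt n}V\Big(\frac nX\Big)+\frac{\tau(\chi)}{i^\nu\sqrt q}\sum_n\frac{\bar\chi(n)}{\sqrt n}V\Big(\frac{nX}q\Big),
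\]
where
\begin{equation}\label{V}
V(y)=\frac1{2\pi i}\int_{(1)}\frac{\Gamma(\frac14+\frac{\nu+s}2)}{\Gamma(\frac14+\frac\nu2)}(\sqrt\pi y)^{-s}\frac{ds}s.
\end{equation}
The function $V$ is real and bounded, tends to $1$ at $0$, and decays exponentially. Put $\eta=(1-4\theta)/10$. We average over $X=q^x$ against a smooth probability density $\rho_1$ supported in $[1-\theta-3\eta,1-\theta-2\eta]$. This produces the weights
\[
U(n)=\int V(nq^{-x})\rho_1(x)\,dx,\qquad U^*(n)=\int V(nq^{x-1})\rho_1(x)\,dx
\]
and, up to negligible tails, the polynomials
\[
A(\chi)=\sum_{n\le q^{1-\theta-\eta}}\frac{\chi(n)U(n)}{\sqrt n},\qquad B(\chi)=\sum_{n\le q^{\theta+4\eta}}\frac{\chi(n)U^*(n)}{\sqrt n}.
\]
Multiplying out, we write
\[
AM=\sum_{m\le q^{1-\eta}}\frac{c(m)\chi(m)}{\sqrt m},\qquad BM=\sum_{m\le q^{1/2-\eta}}\frac{c^*(m)\chi(m)}{\sqrt m}.
\]
The coefficients are real and $O(q^\ve)$, and $c(1)=1+o(1)$. Set
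\[
D(\chi)=\sum_{m>1}\frac{c(m)\chi(m)}{\sqrt m},\qquad F(\chi)=\frac{\tau(\chi)}{\sqrt q}B(\bar\chi)M(\chi).
\]
On characters of parity $\nu$ we have $Z=1+D+i^{-\nu}F+o(1)$ uniformly. Since $\Gamma$ preserves parity, it suffices to prove, for each $\nu$, that
\begin{equation}\label{goal}
\|\Pi D\|+\|\Pi F\|=o(1),
\end{equation}
where $D$ and $F$ are now regarded as functions on all of $\mathcal X$.

We use three lemmas, which are proved in Sections \ref{seccoef} and \ref{secgauss}.

\begin{lemma}\label{coef}
Fix $0<\delta\le\frac12$. Then
\[
\sum_m\frac{c(m)^2+c^*(m)^2}m\ll1,\qquad\sum_{1<m\le q^\delta}\frac{c(m)^2}m\ll\delta^2+o(1).
\]
Moreover, there is a constant $C(\delta)$ such that, for every subgroup $H\subset(\Z/q\Z)^\times$ of index $I$,
\[
\sum_{m>1,\ m\in H}\frac{c(m)^2}m\ll\delta^2+C(\delta)I^{-\delta/4}+o(1).
\]
\end{lemma}

\begin{lemma}\label{cong}
Fix a prime $\ell\ge5$. Each of the following sums is $O(q^{-\gamma})$ for some $\gamma>0$ independent of $q$:
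\begin{enumerate}
\item[(i)] for $\sigma\in\{\frac12,1\}$, the sum
\[
\sums_{\substack{m,n\le q^{\sigma-\eta}\\m\ne n}}\frac1{\sqrt{mn}}\Big(\frac{(m^\ell-n^\ell,q)}q\Big)^\sigma;
\]
\item[(ii)] for a fixed integer $a\ge\ell$ coprime to $\lambda$, the sum
\[
\sums_{q^{2/\ell}<m,n\le q^{1-\eta}}\frac1{\sqrt{mn}}\,\frac{(m^a-n,q)}q.
\]
\end{enumerate}
\end{lemma}

For $(a,\lambda)=1$ and a unit $x$ modulo $q$, define
\[
K_a(x)=\frac1q\,\E\,\tau(\chi^a)\overline{\tau(\chi)}\chi(x).
\]

\begin{lemma}\label{gauss}
Let $x,y$ be units modulo $q$. For a fixed integer $a\ge3$ coprime to $\lambda$, we have
\begin{equation}\label{K1}
K_a(x)\ll q^{-\frac12+\ve}.
\end{equation}
If instead $\ell\ge5$ is a fixed prime dividing $\lambda$, and $a\in\Gamma\setminus\{1\}$ satisfies $a\equiv1\pmod{\lambda/\ell}$, then
\begin{align}
K_a(x^ay)&\ll q^{-\frac12+\ve}\big((xy)^\ell-1,q\big)^{\frac12},\label{K2}\\
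K_a(x^{a-1})&\ll\ell^{-3/92}.\label{K3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{variance}]
Fix a prime $\ell\ge5$. For $(mn,q)=1$, orthogonality gives
\begin{equation}\label{orth}
\E\,\chi(m)\bar\chi(n)=\frac1{\vp^*(q)}\sum_{d\mid(m-n,q)}\vp(d)\mu(q/d)\ll q^{-1+\ve}(m-n,q).
\end{equation}
Hence, by Lemma \ref{cong}(i), the mean square of a Dirichlet polynomial of length at most $q^{1-\eta}$, with coefficients $O(q^\ve/\sqrt m)$, equals its diagonal up to $o(1)$. Since $|F|=|BM|$, Lemma \ref{coef} shows that $\|D\|,\|F\|\ll1$.

\smallskip
\emph{Case 1: $\ell\nmid\lambda$.} The integers $\ell^{kj}$, $0\le j<\ell$, represent elements of $\Gamma^k$. Averaging $f$ over them does not change $\Pi f$, so
\begin{equation}\label{avg1}
\|\Pi f\|^2\le\frac{\|f\|^2}\ell+\max_{a}|\langle f_a,f\rangle|,
\end{equation}
where $a$ runs over $\ell^{kj}$ with $1\le j<\ell$.

The part of $D$ with $m\le q^{2/\ell}$ has norm $O(1/\ell)+o(1)$ by Lemma \ref{coef}. For the rest of $D$, the correlations in \eqref{avg1} are $o(1)$ by \eqref{orth} and Lemma \ref{cong}(ii). For $F$, expanding and applying \eqref{K1} gives
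\[
\langle F_a,F\rangle\ll q^{-\frac12+\ve}\Big(\sum_{m\le q^\theta}\ \sum_{n\le q^{\theta+4\eta}}\frac1{\sqrt{mn}}\Big)^2\ll q^{-\eta+\ve}.
\]
Thus $\|\Pi D\|^2+\|\Pi F\|^2\ll1/\ell+o(1)$ in this case.

\smallskip
\emph{Case 2: $\ell\mid\lambda$.} The elements of $\Gamma$ congruent to $1$ modulo $\lambda/\ell$ form a cyclic group of order $\ell$ or $\ell-1$. Its $k$-th powers form a subgroup $\Delta\subset\Gamma^k$ of order at least $(\ell-1)/k$. Averaging over $\Delta$, we get
\[
\|\Pi f\|^2\le\frac{k\|f\|^2}{\ell-1}+\frac1{\#\Delta}\sum_{a\in\Delta\setminus\{1\}}|\langle f_a,f\rangle|.
\]
Let $a\in\Delta\setminus\{1\}$. For every unit $m$, the power $m^{a-1}$ is an $\ell$-th root of unity modulo $q$. Hence $(m^a-n,q)$ divides $(m^\ell-n^\ell,q)$, and \eqref{orth} and Lemma \ref{cong}(i) give
\[
\langle D_a,D\rangle=\sums_{m>1}\frac{c(m)^2}m\,\E\,\chi(m^{a-1})+o(1).
\]
The subgroup $H=\{m:m^{a-1}\equiv1\pmod q\}$ is proper, and its index is a power of $\ell$. If $m\notin H$, then $m^{a-1}$ has order $\ell$ modulo some $p^r\Vert q$, and necessarily $p\ge\ell$. The average $\E\chi(m^{a-1})$ is a product of local averages, and the one at $p$ is $0$, $-1/(p-1)$ or $-1/(p-2)$. So it is $O(1/\ell)$. By Lemma \ref{coef}, for any fixed $0<\delta\le\frac12$,
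\[
\langle D_a,D\rangle\ll\ell^{-1}+\delta^2+C(\delta)\ell^{-\delta/4}+o(1).
\]

Next write $M=\sum\alpha_m\chi(m)/\sqrt m$ and $B=\sum\beta_n\chi(n)/\sqrt n$, with bounded real coefficients. Then
\[
\langle F_a,F\rangle=\sums_{m,n,m',n'}\frac{\alpha_m\beta_n\alpha_{m'}\beta_{n'}}{\sqrt{mnm'n'}}K_a\big((m\bar n)^a\,\overline{m'}n'\big).
\]
Both $mn'$ and $m'n$ are at most $q^{1/2-\eta}$. The terms with $mn'\ne m'n$ contribute $o(1)$, by \eqref{K2}, the divisor bound and Lemma \ref{cong}(i) with $\sigma=\frac12$. In the other terms, $m/n$ and $m'/n'$ are the same rational number $x$. They contribute
\[
\sum_xg(x)^2K_a(x^{a-1}),\qquad\text{where}\quad g(x)=\sums_{m/n=x}\frac{\alpha_m\beta_n}{\sqrt{mn}}.
\]
Grouping the same quadruples according to $b=mn'=m'n$ shows that $\sum_xg(x)^2=\sums_bc^*(b)^2/b\ll1$. So \eqref{K3} gives $\langle F_a,F\rangle\ll\ell^{-3/92}+o(1)$.

\smallskip
Every modulus falls under one of the two cases. Therefore
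\[
\limsup_{q\to\infty}\big(\|\Pi D\|^2+\|\Pi F\|^2\big)\ll\frac k\ell+\ell^{-3/92}+\delta^2+C(\delta)\ell^{-\delta/4}.
\]
The left side is independent of $\ell$ and $\delta$. Letting $\ell\to\infty$ and then $\delta\to0$ proves \eqref{goal}.
\end{proof}

\section{Mollified coefficients and power congruences}\label{seccoef}

\begin{proof}[Proof of Lemma \ref{coef}]
We treat the sieve weights by Fourier inversion, as in \cite{GT}. Call a weight $w$ \emph{admissible} if
\[
w(n)=\int_{\mathbb R}\phi(t)\,n^{-(1+it)/\log q}\,dt\quad(n\ge1),\qquad\phi(t)\ll(1+|t|)^{-20}.
\]
The coefficients of $M$ are $\alpha_m=\mu(m)f(\log m/\log q)$, where
\[
f(u)=\int\max(1-u/\vartheta,0)\rho_0(\vartheta)\,d\vartheta.
\]
On $u\ge0$, the function $e^uf(u)$ agrees with a smooth compactly supported function. Hence $f(\log m/\log q)$ is admissible. So are $U$ and $U^*$: put $s=(1+it)/\log q$ in \eqref{V} and integrate by parts in $x$.

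The truncations in $A$ and $B$ change $c(m)$ and $c^*(m)$ by $O(q^{-10})$. So it is enough to prove the three bounds, with $m\le q$, for
\[
b(m)=\sum_{d\mid m}\mu(d)w_1(d)w_2(m/d),
\]
where $w_1,w_2$ are admissible. With $s_j=(1+it_j)/\log q$, we have
\[
b(m)=\iint\phi_1(t_1)\phi_2(t_2)\,m^{-s_2}\prod_{p\mid m}(1-p^{s_2-s_1})\,dt_1dt_2.
\]
Put $T=1+|t_1|+|t_2|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{major}
|b(m)|^2\ll\iint|\phi_1(t_1)\phi_2(t_2)|\,h_T(m)\,dt_1dt_2,
\end{equation}
where
\[
h_T(m)=\prod_{p\mid m}\min\Big(2,\frac{T\log p}{\log q}\Big)^2.
\]
Splitting the primes at $q^{1/T}$ and using Mertens' estimates, we find
\begin{equation}\label{h1}
\sum_{p\mid m\Rightarrow p\le q}\frac{h_T(m)}m=\prod_{p\le q}\Big(1+\frac{h_T(p)}{p-1}\Big)\ll T^4.
\end{equation}
We also have
\begin{equation}\label{h2}
\sum_{\substack{m>1\\p\mid m\Rightarrow p\le q^\delta}}\frac{h_T(m)}m\ll T^6\delta^2.
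\end{equation}
Indeed, the sum is at most $\exp(O(T^2\delta^2))-1$, which suffices if $T\delta\le1$, and otherwise \eqref{h1} applies. Inserting these estimates in \eqref{major} proves the first two bounds.

For the third, \eqref{h2} allows us to assume that $m=pm'$ with $q^\delta<p\le q$. Then $h_T(m)\le4h_T(m')$, and for given $m'$ the condition $m\in H$ confines $p$ to one coset of $H$. By \eqref{h1} it remains to show that, for every coset $yH$,
\[
S:=\sum_{q^\delta<p\le q,\ p\in yH}\frac1p\ll_\delta I^{-\delta/4}.
\]
Let $r=\lceil3/\delta\rceil\le4/\delta$. Then $S^r\le r!\sum1/n$, where $n\in(q^3,q^r]$ lies in $y^rH$ and has no prime factor up to $q^\delta$. For $x\ge q^3$, the upper bound sieve \cite[Section 3.3]{MoV} shows that a reduced class modulo $q$ contains $O(x/(\vp(q)\delta\log q))$ such integers in $(x,2x]$. There are $\vp(q)/I$ classes and $O(r\log q)$ dyadic intervals. Hence $S^r\ll_\delta1/I$, as required.
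\end{proof}

\begin{proof}[Proof of Lemma \ref{cong}]
(i) For $d\mid q$ and $Y\le q$, we claim that
\begin{equation}\label{lattice}
\sums_{\substack{m,n\le Y,\ m\ne n\\d\mid m^\ell-n^\ell}}\frac1{\sqrt{mn}}\ll q^\ve\Big(d^{-\frac1{2\ell}}+\frac Yd\Big).
\end{equation}
At the cost of a factor $\log q$ we may assume $(m,n)=1$. Since $m^\ell-n^\ell$ is a non-zero multiple of $d$, we have $mn\ge d^{1/\ell}$. Also $n\equiv zm\pmod d$, where $z$ is one of the at most $\ell^{\omega(d)}\ll q^\ve$ solutions of $z^\ell\equiv1\pmod d$.

Fix $z$ and a box $P\le m<2P$, $Q\le n<2Q$. Distinct coprime pairs have distinct slopes, and the determinant of any two of our pairs is divisible by $d$. Order the pairs by slope. Consecutive pairs and the origin form triangles of area at least $d/2$, with disjoint interiors, inside $[0,2P]\times[0,2Q]$. So the box contains $O(1+PQ/d)$ pairs. Summing over dyadic boxes with $d^{1/\ell}\ll PQ\le Y^2$ proves \eqref{lattice}.

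Now take $Y=q^{\sigma-\eta}$, multiply \eqref{lattice} by $(d/q)^\sigma$, and sum over $d\mid q$. The result is $O(q^\ve(q^{-1/(2\ell)}+q^{-\eta}))$.

(ii) Put $N=q^{1-\eta}$. It suffices to obtain a power saving in $(d/q)R(d)$ for each $d\mid q$, where
\[
R(d)=\sums_{\substack{q^{2/\ell}<m,n\le N\\n\equiv m^a\ (\mathrm{mod}\ d)}}\frac1{\sqrt{mn}}.
\]
The map $u\mapsto u^a$ permutes the units modulo $d$. By the Cauchy--Schwarz inequality,
\[
R(d)\le\sum_{u=1}^d\Big(\sum_{m\le N,\ m\equiv u\ (\mathrm{mod}\ d)}\frac1{\sqrt m}\Big)^2\ll\log q+\frac Nd.
\]
This is enough when $d\le q^{1-\eta/2}$.

Suppose that $d>q^{1-\eta/2}$. Then each of $m,n$ determines the other. Consider a box $P<m\le2P$, $Q<n\le2Q$ with $q^{2/\ell}\le P,Q\le N$, so that $P^a\ge q^2$. For $1\le h\le q^{\eta/2}$, the fraction $h/d$ has reduced denominator $d'\in[q^{1-\eta},q]$. Weyl's inequality \cite[Lemma 2.4]{Vau} gives
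\[
\sum_{P<m\le2P}e\Big(\frac{hm^a}d\Big)\ll Pq^\ve\Big(\frac1{d'}+\frac1P+\frac{d'}{P^a}\Big)^{2^{1-a}}\ll Pq^{-\gamma_1}
\]
for some $\gamma_1>0$. For a solution $(m,n)$, the fractional part of $m^a/d$ is at most $N/d\le q^{-\eta/2}$. By the Erd\H{o}s--Tur\'an inequality, the box therefore contains $O(Pq^{-\gamma_2})$ solutions for some $\gamma_2>0$. It also contains $O(Q)$ solutions, and hence $O(\sqrt{PQ}\,q^{-\gamma_2/2})$. Summing over the boxes completes the proof.
\end{proof}

\section{Correlations of conjugate Gauss sums}\label{secgauss}
This section contains the proof of Lemma \ref{gauss}. If $\chi=\prod\chi_p$ is the factorization of a character according to the prime powers $p^r\Vert q$, then
\begin{equation}\label{mult}
\tau(\chi)=\prod_{p^r\Vert q}\chi_p(q/p^r)\tau(\chi_p).
\end{equation}
Consequently
\[
K_a(x)=\prod_{p^r\Vert q}K_{a,p}\big(x(q/p^r)^{a-1}\big),
\]
where $K_{a,p}$ is defined like $K_a$ with modulus $p^r$. Clearly $|K_{a,p}|\le1$.

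The Gauss sum of an imprimitive character modulo $p^r$ is $0$ if $r\ge2$, and $-1$ if $r=1$. Also $\vp(p^r)\le2\vp^*(p^r)$. Extending the average to all characters and opening the Gauss sums, we obtain
\begin{equation}\label{local}
|K_{a,p}(y)|\le\frac{2|S(y)|+1}{p^r},\qquad S(y)=\sums_{u\bmod p^r}e\Big(\frac{u-yu^a}{p^r}\Big).
\end{equation}

\subsection{The bound \eqref{K1}}
It suffices to show that $S(y)\ll_ap^{r/2}$. For $r=1$ this is Weil's bound if $p>a$, and is trivial otherwise.

Let $r\ge2$ and $j=\lfloor r/2\rfloor$. Shifting $u$ by multiples of $p^{r-j}$ shows that only those $u$ with $ayu^{a-1}\equiv1\pmod{p^j}$ contribute. They lie in at most $2(a-1)$ classes modulo $p^j$, and each class contributes at most $p^{r-j}$. This suffices if $r$ is even or $p\mid2a(a-1)$. In the remaining case the second derivative of $u-yu^a$ is a unit. The sum over each class is then $p^j$ times a non-degenerate quadratic Gauss sum modulo $p$, and has absolute value $p^{r/2}$.

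\subsection{The bound \eqref{K2}}
The character $\psi=\chi^{a-1}$ satisfies $\psi^\ell=1$, so there are $O(q^\ve)$ possibilities for it. For given $\psi$, the indicator function of $\chi^{a-1}=\psi$ is the average of $\chi(v^{a-1})\bar\psi(v)$ over the units $v$. It follows that
\begin{equation}\label{psi}
|K_a(x^ay)|\le\sum_{\psi^\ell=1}\ \max_{z^\ell\equiv1\ (\mathrm{mod}\ q)}\frac1q\big|\E\,\tau(\chi\psi)\overline{\tau(\chi)}\chi(xyz)\big|.
\end{equation}
Put $t=1-xyz$. By \eqref{mult}, the last expression is a product of local factors. As in \eqref{local}, the factor at $p$ is at most
\[
\frac2{p^r}\Big|\sums_{u\bmod p^r}\psi_p(u)e\Big(\frac{ut}{p^r}\Big)\Big|+p^{-r/2}.
\]
If $p\ne\ell$ or $r=1$, then $\psi_p$ has period $p$. The sum over $u$ then vanishes unless $p^{r-1}\mid t$, and is at most $p^{r-1/2}$ if $p^{r-1}\Vert t$. If $p=\ell$ and $r\ge2$, then $\psi_p$ has period $\ell^2$, and the sum vanishes unless $\ell^{r-2}\mid t$. In every case the local factor is at most $3\ell(t,p^r)^{1/2}p^{-r/2}$. Since $(t,q)$ divides $((xy)^\ell-1,q)$, the bound \eqref{K2} follows from \eqref{psi}.

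\subsection{The bound \eqref{K3}}
Choose $p^r\Vert q$ such that $u\mapsto u^{a-1}$ is non-trivial on the units modulo $p^r$. Then $p\ge\ell$, the unit group is cyclic, and the image of this map is its subgroup of order $\ell$. We bound the other local factors by $1$. By \eqref{local}, it remains to prove that for every unit $w$,
\[
S(w^{a-1})=\sums_{u\bmod p^r}e\Big(\frac{u(1-(wu)^{a-1})}{p^r}\Big)\ll p^r\ell^{-3/92}.
\]

For $r=1$ we use the estimate of Cochrane and Pinner \cite{CP} for binomial sums: if $1<n<p-1$ and $p\nmid b_1b_2$, then
\[
\sums_{u\bmod p}e\Big(\frac{b_1u+b_2u^n}p\Big)\ll(n-1,p-1)+p^{89/92},
\]
with an absolute constant. We take $n\equiv a\pmod{p-1}$, so that $(n-1,p-1)=(p-1)/\ell$.

If $r\ge2$ and $p\ne\ell$, then $(wu)^{a-1}$ depends only on $u$ modulo $p$. When it is not $1$, the number $1-(wu)^{a-1}$ is a unit, and the sum over that class modulo $p$ vanishes. The remaining $u$ number at most $p^r/\ell$.

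Finally let $p=\ell$, which forces $r\ge2$. Then $(wu)^{a-1}=1+\ell^{r-1}t(u)$, and the summand is $e(-ut(u)/\ell)$. A reduced class modulo $\ell$ is a coset of the Sylow $\ell$-subgroup, so $t(u)$ is equidistributed modulo $\ell$ on it. Hence the sum is zero. This completes the proof of Lemma \ref{gauss}.

\section{Proof of Theorem \ref{irr}}
So far we have conjugated the values of $\chi$. We now conjugate the $p$-th roots of unity in the functional equation.

\subsection{Irrational values}
Define $g$ on $\Z/p\Z$ by $g(x)=\zeta(\frac12,\frac xp)$ for $1\le x\le p$. Hurwitz's formula \cite[Theorem 12.8]{Apo} at $s=\frac12$ says that $\mathcal Hg=g$, where
\[
\mathcal Hv(x)=\frac1{\sqrt p}\sum_{y\bmod p}\Big(\cos\frac{2\pi xy}p+\sin\frac{2\pi xy}p\Big)v(y).
\]
Write $R_av(x)=v(ax)$, so that $\mathcal HR_a=R_{\bar a}\mathcal H$. Let $T$ be the set where $g$ is irrational, and suppose that $9\#T\le p$.

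For each quadratic residue $a$, choose an automorphism $\sigma_a$ of $\C$ that fixes $i$ and sends $e(1/p)$ to $e(a/p)$. It fixes $\sqrt p$. The function $h_a=\sigma_a\circ g-g$ is supported on $T$. Applying $\sigma_a$ to $\mathcal Hg=g$ gives $\mathcal H(g+h_a)=R_{\bar a}(g+h_a)$, that is,
\begin{equation}\label{cocycle}
\mathcal Hh_a=(R_{\bar a}-1)g+R_{\bar a}h_a.
\end{equation}
For two quadratic residues $a,b$, put $v=(R_b-1)h_a-(R_a-1)h_b$. By \eqref{cocycle} the terms in $g$ cancel from $\mathcal Hv$, and
\[
\mathcal Hv=(R_{\bar b}-1)R_{\bar a}h_a-(R_{\bar a}-1)R_{\bar b}h_b.
\]
Thus $v$ and $\mathcal Hv$ are each supported on at most $3\#T$ points. The Fourier transform $\hat v(x)$ is a linear combination of $\mathcal Hv(x)$ and $\mathcal Hv(-x)$, so it is supported on at most $6\#T$ points. But a non-zero function on $\Z/p\Z$ satisfies $\#\operatorname{supp}v+\#\operatorname{supp}\hat v\ge p+1$ by \cite{Tao}. Therefore $v=0$, which means that
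\[
h_a(bx)-h_a(x)=h_b(ax)-h_b(x)
\]
for all $x$ and all quadratic residues $a,b$.

Fix a quadratic residue $a\ne1$. As $2\#T<(p-1)/2$, each of the two cosets of the quadratic residues contains an $x$ with $x,ax\notin T$. For this $x$ the last identity gives $h_a(bx)=0$ for all $b$. Hence $h_a$ is supported at $0$.

By \eqref{cocycle}, the difference $g(\bar ax)-g(x)$ is then constant for $x\ne0$, and summing over $x$ shows that the constant is zero. This is impossible, because $\zeta(\frac12,y)$ has derivative $-\frac12\zeta(\frac32,y)<0$ and so $g$ is injective. Part (i) follows.

\subsection{The dimension}
Let $K=\Q(i,\mu_{p-1})$ and $E=K(\mu_p)$. Then $\mathrm{Gal}(E/K)$ consists of the $n=p-1$ automorphisms $\sigma_t:e(1/p)\mapsto e(t/p)$. Let $W$ be the $K$-span of the values of $g$. Its dimension is at most that of their $\Q$-span.

Let $\mathcal N$ be the set of $\chi\in\mathcal X$ with $L(\frac12,\chi)\ne0$. For $\chi\in\mathcal N$ put $w_\chi=\sqrt p\,L(\frac12,\bar\chi)\ne0$, and let $\epsilon_\chi\in E$ be the root number. By \eqref{hur} and the functional equation, both $w_\chi$ and $\epsilon_\chi w_\chi$ lie in $W$. Moreover
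\[
\sigma_t\epsilon_\chi=\xi_\chi(t)\epsilon_\chi,\qquad\xi_\chi(t)=\bar\chi(t)\Big(\frac tp\Big),
\]
and the characters $\xi_\chi$ are distinct. Since $E$ is infinite, there is an $E$-linear map $\C\to E$ that kills none of the $w_\chi$. Replacing $W$ and the $w_\chi$ by their images, we may assume $W\subset E$.

Let $e_1,\dots,e_d$ be a $K$-basis of $W$. The $n\times d$ matrix $X=(\sigma_te_j)$ has rank $d$. For $\chi\in\mathcal N$, its complex column space contains the non-zero vector $(\sigma_tw_\chi)_t$, and also the pointwise product of this vector with $\xi_\chi$. This property survives any rescaling of the coordinates, and we choose a rescaling as in the work of Barthe \cite{Bar} and Forster \cite{For}.

For $x\in\mathbb R^n$, let $P_x$ be the orthogonal projection onto the column space of $\operatorname{diag}(e^{x_t/2})X$. Regard a character $\xi$ modulo $p$ as a diagonal matrix. Then $\operatorname{tr}(P_x\xi P_x\bar\xi)$ is the squared Hilbert--Schmidt norm of $P_x\xi P_x$. It is non-negative, and at least $1$ if $\xi=\xi_\chi$ with $\chi\in\mathcal N$. Summing over all $\xi$ gives
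\begin{equation}\label{trace}
\#\mathcal N\le\sum_\xi\sum_{s,t}|P_x(s,t)|^2\xi(t)\bar\xi(s)=n\sum_tP_x(t,t)^2.
\end{equation}

Consider the smooth function
\[
\Phi(x)=\log\det\big(X^*\operatorname{diag}(e^{x_t})X\big)-\frac dn\sum_tx_t,\qquad\frac{\partial\Phi}{\partial x_t}=P_x(t,t)-\frac dn.
\]
By the Cauchy--Binet formula, the determinant equals $\sum_I|\det X_I|^2\exp(\sum_{t\in I}x_t)$, where $I$ runs over the sets of $d$ rows. Choose $I$ with $\det X_I\ne0$. Then $\det X_{sI}=\pm\sigma_s(\det X_I)\ne0$ for every $s$, and each row lies in $sI$ for exactly $d$ values of $s$. So $\sum_{t\in sI}x_t\ge\frac dn\sum_tx_t$ for some $s$, and $\Phi$ is bounded below.

A smooth function on $\mathbb R^n$ that is bounded below has points of arbitrarily small gradient. At such points the right side of \eqref{trace} is arbitrarily close to $d^2$. Hence $d^2\ge\#\mathcal N=(p-2)\kappa(p)$, which proves part (ii).

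\begin{thebibliography}{99}
\bibitem{Apo} T.~M.~Apostol, Introduction to analytic number theory, Springer, 1976.
\bibitem{BM} R.~Balasubramanian and V.~K.~Murty, Zeros of Dirichlet $L$-functions, Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 567--615.
\bibitem{Bar} F.~Barthe, On a reverse form of the Brascamp--Lieb inequality, Invent. Math. 134 (1998), 335--361.
\bibitem{Bui} H.~M.~Bui, Non-vanishing of Dirichlet $L$-functions at the central point, Int. J. Number Theory 8 (2012), 1855--1881.
\bibitem{Chi} G.~Chinta, Analytic ranks of elliptic curves over cyclotomic fields, J. Reine Angew. Math. 544 (2002), 13--24.
\bibitem{CP} T.~Cochrane and C.~Pinner, Explicit bounds on monomial and binomial exponential sums, Q. J. Math. 62 (2011), 323--349.
\bibitem{DP} B.~Durkan and A.~Pearce-Crump, Central non-vanishing of Dirichlet $L$-functions, arXiv:2609.06167.
\bibitem{EPS} P.~Erd\H{o}s, C.~Pomerance, and E.~Schmutz, Carmichael's lambda function, Acta Arith. 58 (1991), 363--385.
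\bibitem{For} J.~Forster, A linear lower bound on the unbounded error probabilistic communication complexity, J. Comput. System Sci. 65 (2002), 612--625.
\bibitem{FKM} \'E.~Fouvry, E.~Kowalski, and P.~Michel, Toroidal families and averages of $L$-functions, I, arXiv:2303.11664.
\bibitem{GT} B.~Green and T.~Tao, Linear equations in primes, Ann. of Math. (2) 171 (2010), 1753--1850.
\bibitem{GMR} S.~Gun, M.~R.~Murty, and P.~Rath, On a conjecture of Chowla and Milnor, Canad. J. Math. 63 (2011), 1328--1344.
\bibitem{IK} H.~Iwaniec and E.~Kowalski, Analytic number theory, Amer. Math. Soc., 2004.
\bibitem{IS} H.~Iwaniec and P.~Sarnak, Dirichlet $L$-functions at the central point, Number theory in progress, Vol. 2, de Gruyter, 1999, 941--952.
\bibitem{KMN1} R.~Khan, D.~Mili\'cevi\'c, and H.~T.~Ngo, Non-vanishing of Dirichlet $L$-functions in Galois orbits, Int. Math. Res. Not. (2016), 6955--6978.
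\bibitem{KMN2} R.~Khan, D.~Mili\'cevi\'c, and H.~T.~Ngo, Nonvanishing of Dirichlet $L$-functions II, Math. Z. 300 (2022), 1603--1613.
\bibitem{KN} R.~Khan and H.~T.~Ngo, Nonvanishing of Dirichlet $L$-functions, Algebra Number Theory 10 (2016), 2081--2091.
\bibitem{LL} L.~Lai and J.~Li, A partial result towards the Chowla--Milnor conjecture, arXiv:2505.12687.
\bibitem{MV} P.~Michel and J.~VanderKam, Non-vanishing of high derivatives of Dirichlet $L$-functions at the central point, J. Number Theory 81 (2000), 130--148.
\bibitem{MoV} H.~L.~Montgomery and R.~C.~Vaughan, Multiplicative number theory I, Cambridge Univ. Press, 2007.
\bibitem{QW} X.~Qin and X.~Wu, Non-vanishing of Dirichlet $L$-functions at the central point, arXiv preprint, 2025.
\bibitem{Roh} D.~E.~Rohrlich, On $L$-functions of elliptic curves and cyclotomic towers, Invent. Math. 75 (1984), 409--423.
\bibitem{Shi} G.~Shimura, On the periods of modular forms, Math. Ann. 229 (1977), 211--221.
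\bibitem{Tao} T.~Tao, An uncertainty principle for cyclic groups of prime order, Math. Res. Lett. 12 (2005), 121--127.
\bibitem{Vau} R.~C.~Vaughan, The Hardy--Littlewood method, 2nd ed., Cambridge Univ. Press, 1997.
\end{thebibliography}
\end{document}
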